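\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Local derivations in arbitrary characteristic]{Local derivations on semisimple Lie algebras\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over an algebraically closed field of any prime characteristic, all local derivations of a finite-dimensional restricted simple Lie algebra are derivations, with the single exception of $\mathfrak{psl}_3$ in characteristic $3$. The result extends to perfect restricted semisimple Lie algebras. We also show, in every prime characteristic, that neither ``restricted'' nor ``perfect'' can be omitted.
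\end{abstract}

\maketitle

\section{Introduction}

Local derivations go back to Kadison \cite{Kad} and to Larson and Sourour \cite{LS}. A linear map is a \emph{local derivation} if it agrees at each point with some derivation, which may vary with the point. One wants to know for which algebras such a map must be a derivation, and to find algebras for which it need not be. For C$^*$-algebras the first question was settled by Johnson \cite{John}.

The basic result for Lie algebras is due to Ayupov and Kudaybergenov \cite[Theorem 3.1]{AK}: a finite-dimensional semisimple Lie algebra over an algebraically closed field of characteristic zero has no local derivations other than derivations. It was later carried over to locally finite split simple Lie algebras \cite{AKY} and to complex semisimple Leibniz algebras \cite{KKY}. Hao and Chen \cite{HC} recently proved that the local derivations of any finite-dimensional complex algebra form a Lie algebra. All these results are in characteristic zero.

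In prime characteristic we know of results only for particular algebras. Yao \cite{Yao} obtained the positive answer for the $p$-dimensional Witt algebra, and Yao and Zhao \cite{YZ} studied the different notion of a $2$-local derivation on the Jacobson--Witt algebras. In the other direction, it follows from the work of Ayupov, Elduque and Kudaybergenov on Cayley algebras \cite{AEK} that the answer is negative for $\mathfrak{psl}_3$ in characteristic $3$.

In this paper we extend the theorem of \cite{AK} to all characteristics. A semisimple Lie algebra of characteristic zero is perfect, and it contains the semisimple and nilpotent parts of its elements. In characteristic $p$ we therefore consider semisimple algebras that are perfect and restricted. It turns out that in this class the example from \cite{AEK} is the only obstruction. The result includes characteristics $2$ and $3$, where the restricted simple Lie algebras have not been classified. This is possible because the proof uses a classification only in toral rank one.

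Section 2 collects the notation and the known facts that we need. The main theorem is proved in Section 3. In Section 4 we show that the literal analogue of the theorem of \cite{AK} is false in every prime characteristic. It fails for some simple algebras that are not restricted, such as the Zassenhaus algebras $W(1;n)$ with $n\ge2$ and $p\ge 3$, and for some restricted semisimple algebras that are not perfect. We do not determine all the non-restricted simple algebras for which it fails.

\section{Preliminaries}

All Lie algebras are finite-dimensional over a field $\F$ of characteristic $p\ge0$. If $p>0$, the field is always assumed to be algebraically closed.

A Lie algebra $\LL$ is \emph{semisimple} if it has no nonzero solvable ideal, and \emph{perfect} if $[\LL,\LL]=\LL$. A linear map $\Delta\colon\LL\to\LL$ is a \emph{local derivation} if $\Delta x\in\{Dx: D\in\Der\LL\}$ for every $x\in\LL$.

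Let $p>0$ and let $\LL$ have zero center. Then $\LL$ is \emph{restricted} if for each $x$ there is $x^{[p]}\in\LL$ with $(\ad x)^p=\ad x^{[p]}$. It is enough to check this on a spanning set, by Jacobson's formula for linear operators:
\begin{equation}\label{jac}
(A+B)^p=A^p+B^p+\sum_{i=1}^{p-1}s_i,\qquad \sum_{i=1}^{p-1} i s_i\lambda^{i-1}=\bigl(\ad(\lambda A+B)\bigr)^{p-1}(A).
\end{equation}
An element $t$ is \emph{toral} if $(\ad t)^p=\ad t$. A \emph{torus} is a subspace spanned by commuting toral elements, and the \emph{toral rank} of $\LL$ is the largest dimension of a torus. We use two standard facts about restricted Lie algebras (see \cite[Chapter 2]{SF}). The centralizer of a maximal torus is nilpotent. A subalgebra that is closed under $x\mapsto x^{[p]}$ and has no nonzero toral element is nilpotent.

The next theorem is due to Wilson \cite{Wil} and Premet \cite{Pre94} for $p>3$ (see also \cite[Chapter 9]{Str}), and to Skryabin \cite{Skr} for $p=2,3$. The Witt algebra $W(1;1)$ and the Hamiltonian algebra $H(2;\underline1)^{(2)}$ are described in Section 3.

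\begin{theorem}\label{rankone}
Let $\LL$ be a restricted simple Lie algebra of toral rank one. Then $p\ne2$. If $p=3$, then $\LL$ is isomorphic to $\mathfrak{sl}_2$ or $\mathfrak{psl}_3$. If $p>3$, then $\LL$ is isomorphic to $\mathfrak{sl}_2$, $W(1;1)$ or $H(2;\underline1)^{(2)}$.
\end{theorem}

We regard $\End\LL$ as an $\LL$-module with the action $z\cdot\Delta=[\ad z,\Delta]$. For $\Delta\in\End\LL$ put
$$
\omega_\Delta(x,y)=\Delta[x,y]-[\Delta x,y]-[x,\Delta y].
$$
This map is alternating, and it vanishes exactly when $\Delta$ is a derivation. The definition and the Jacobi identity give
\begin{gather}
\omega_\Delta(x,\cdot)=-x\cdot\Delta-\ad(\Delta x),\label{contr}\\
\omega_{z\cdot\Delta}(x,y)=[z,\omega_\Delta(x,y)]-\omega_\Delta([z,x],y)-\omega_\Delta(x,[z,y]),\label{equiv}\\
\sum_{\text{cyclic}}\bigl([x,\omega_\Delta(y,z)]-\omega_\Delta([x,y],z)\bigr)=0.\label{cocycle}
\end{gather}
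By \eqref{cocycle}, the elements $x$ with $\omega_\Delta(x,\cdot)=0$ form a subalgebra.

\section{Local derivations of semisimple Lie algebras}

Our main result is the following.

\begin{theorem}\label{main}
Let $\LL$ be a finite-dimensional semisimple Lie algebra over an arbitrary field of characteristic zero, or a finite-dimensional perfect restricted semisimple Lie algebra over an algebraically closed field of characteristic $p>0$. Then $\LL$ admits a local derivation that is not a derivation if and only if $p=3$ and $\LL$ has a direct summand isomorphic to $\mathfrak{psl}_3$.
\end{theorem}

\begin{corollary}
Over an algebraically closed field of prime characteristic, every local derivation of a finite-dimensional restricted simple Lie algebra is a derivation, unless the characteristic is $3$ and the algebra is $\mathfrak{psl}_3$.
\end{corollary}

The new content of Theorem \ref{main} lies in positive characteristic. In characteristic zero it adds to \cite{AK} only a density argument for non-closed fields.

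The proof has three steps. First we place the local derivations inside a suitable $\LL$-submodule $\MM$ of $\End\LL$. Then we show that $\MM$ consists of derivations when the rank is at least two. Finally we treat the algebras of rank one.

Until the proof of Theorem \ref{main}, the field $\F$ is algebraically closed and $\LL$ is one of the following.
\begin{itemize}
\item If $p>0$, then $\LL$ is restricted with zero center, $T$ is a torus, and
$$\MM=\{\Delta\in\End\LL:\ \Delta t\in[\LL,t]\text{ for all toral }t\in\LL\}.$$
\item If $p=0$, then $\LL$ is semisimple, $T$ is a Cartan subalgebra, and
$$\MM=\{\Delta\in\End\LL:\ \Delta t\in[\LL,t]\text{ for all regular semisimple }t\in\LL\}.$$
\end{itemize}
In both cases $\MM$ is stable under conjugation by automorphisms of $\LL$. We write $\LL_\alpha$, $\alpha\in T^*$, for the weight spaces of $T$.

In characteristic zero one shows that $\MM$ is an $\LL$-module by exponentiating derivations, as in \cite{HC}. This is not available for $p>0$. Instead we use a power series form of the toral switching of Winter, Wilson and Premet (see \cite[Section 2.1]{PS}).

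\begin{lemma}\label{module}
The space $\MM$ is an $\LL$-submodule of $\End\LL$ and contains all local derivations.
\end{lemma}

\begin{proof}
Let $p=0$. All derivations are inner, so local derivations lie in $\MM$. If $e$ is a root vector and $\Delta\in\MM$, then $\exp(s\ad e)\Delta\exp(-s\ad e)$ is a polynomial in $s$ with values in $\MM$. Its linear coefficient is $e\cdot\Delta$. Since root vectors generate $\LL$, the space $\MM$ is a submodule.

Let $p>0$ and let $t$ be toral. Then $(\ad t)^{p-1}$ is a projection onto $[\LL,t]$, so the condition $\Delta t\in[\LL,t]$ reads
$$
P_\Delta(t):=(\ad t)^{p-1}\Delta t-\Delta t=0 .
$$
For a derivation $D$ we have $\ad(Dt)=[D,(\ad t)^p]=\ad\bigl((\ad t)^{p-1}Dt\bigr)$, whence $P_D(t)=0$. Thus $\MM$ contains all local derivations.

Let $\Delta\in\MM$. We must show that $P_{y\cdot\Delta}(t)=0$ for all $y\in\LL$, and we may assume that $[t,y]=ay$ with $a\in\F_p$. In $\LL\otimes\F[[\varepsilon]]$ put
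$$
q=\sum_{k\ge0}\varepsilon^{p^k}y^{[p]^k},\qquad t_\varepsilon=t-aq .
$$
The operators $A=\ad t$, $Y=\ad y$, $Q=\ad q$ satisfy
$$
[Q,Y]=0,\qquad [A,Q]=a\varepsilon Y,\qquad Q^p=Q-\varepsilon Y.
$$
Apply \eqref{jac} with $B=-aQ$. Here $(\ad(\lambda A+B))^{p-1}(A)=\lambda^{p-2}a^p\varepsilon Y$, so the sum of the $s_i$ is $-a\varepsilon Y$. Therefore
$$
(\ad t_\varepsilon)^p=A-a(Q-\varepsilon Y)-a\varepsilon Y=\ad t_\varepsilon .
$$
The polynomial map $P_\Delta$ vanishes on all solutions of $(\ad x)^p=\ad x$ in $\LL$. By the Nullstellensatz it vanishes on all solutions with coordinates in the reduced ring $\F[[\varepsilon]]$. Hence $P_\Delta(t_\varepsilon)=0$.

Modulo $\varepsilon^2$ the map $g=1+\varepsilon Y$ is an automorphism, $t_\varepsilon=gt$, and $g^{-1}\Delta g=\Delta-\varepsilon\,y\cdot\Delta$. So, modulo $\varepsilon^2$,
$$
0=g^{-1}P_\Delta(gt)=P_{g^{-1}\Delta g}(t)=-\varepsilon P_{y\cdot\Delta}(t).\qedhere
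$$
\end{proof}

In particular $\MM$ is the direct sum of its weight spaces $\MM_\gamma$, $\gamma\in T^*$, and elements of $\MM_\gamma$ map $\LL_\alpha$ into $\LL_{\alpha+\gamma}$.

\begin{lemma}\label{inner}
For every $\Delta\in\MM_\gamma$ there is $v\in\LL_\gamma$ such that $\Delta-\ad v$ vanishes on $T$.
\end{lemma}

\begin{proof}
Since $\Delta(T)\subseteq\LL_\gamma$, it is enough to show that $\Delta$ vanishes on $\ker\gamma$. Indeed, then $\Delta t=-\gamma(t)v=[v,t]$ for some $v\in\LL_\gamma$ and all $t\in T$.

Let $p>0$. Weights take values in $\F_p$ on toral elements, so $\ker\gamma$ is spanned by toral elements $t$. For these, $\Delta t\in\LL_\gamma\cap[\LL,t]=0$.

Let $p=0$. If $\gamma=0$, then $\Delta t\in T\cap[\LL,t]=0$ for regular $t\in T$, and such elements span $T$. If $\gamma\neq0$, take $t\in\ker\gamma$ and $y\in\LL_{-\gamma}$. Then $y\cdot\Delta\in\MM_0$, so $0=(y\cdot\Delta)t=[y,\Delta t]$. No nonzero element of $\LL_\gamma$ commutes with $\LL_{-\gamma}$, hence $\Delta t=0$.
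\end{proof}

We pass to the second step. For $\alpha\ne0$ put $V_\alpha=\LL_\alpha+[\LL_\alpha,\LL_{-\alpha}]$. The sum of all the $V_\alpha$ is an ideal of $\LL$.

\begin{lemma}\label{ranktwo}
Suppose that
\begin{enumerate}
\item[(i)] $\LL=\sum_{\alpha\ne0}V_\alpha$;
\item[(ii)] for each nonzero $\gamma\in T^*$, the centralizer of $\sum_{\beta\notin\F\gamma}\LL_\beta$ in $\LL$ is zero.
\end{enumerate}
Then $\MM\subseteq\Der\LL$.
\end{lemma}

\begin{proof}
We first derive two identities valid for all $\Delta\in\MM$. By Lemma \ref{inner}, $\omega_\Delta(T,T)=0$. Let $\alpha\ne0$, and let $t,t'\in T$ satisfy $\alpha(t)=0$ and $\alpha(t')=1$. For $y\in\LL_\alpha$ we have $y\cdot\Delta\in\MM$, so \eqref{equiv} gives
$$
0=\omega_{y\cdot\Delta}(t,t')=\omega_\Delta(t,y).
$$
Applying this to $z\cdot\Delta$ with $z\in\LL_{-\alpha}$, we get $0=\omega_{z\cdot\Delta}(t,y)=-\omega_\Delta(t,[z,y])$. Thus
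\begin{equation}\label{K1}
\omega_\Delta(t,y)=0\qquad(t\in\ker\alpha,\ y\in V_\alpha).
\end{equation}
Applying \eqref{K1} to $z\cdot\Delta$ with $z\in\LL_\beta$, we get
\begin{equation}\label{K2}
\beta(t)\,\omega_\Delta(z,y)=\omega_\Delta(t,[z,y])\qquad(t\in\ker\alpha,\ y\in V_\alpha,\ z\in\LL_\beta).
\end{equation}

Now fix $\Delta\in\MM_\gamma$ and write $\omega=\omega_\Delta$. By Lemma \ref{inner} we may assume that $\Delta(T)=0$. Then \eqref{contr} gives
\begin{equation}\label{K3}
\omega(t,\cdot)=-\gamma(t)\Delta\qquad(t\in T).
\end{equation}
If $\alpha\neq0$, $\gamma\in\F\alpha$ and $\beta\notin\F\alpha$, choose $t\in\ker\alpha$ with $\beta(t)=1$. Then $\gamma(t)=0$, and \eqref{K2}, \eqref{K3} yield
\begin{equation}\label{K4}
\omega(\LL_\beta,V_\alpha)=0\qquad(\alpha\ne0,\ \gamma\in\F\alpha,\ \beta\notin\F\alpha).
\end{equation}

\emph{Case 1: $\gamma\ne0$.} If $\alpha\notin\F\gamma$, choose $t\in\ker\alpha$ with $\gamma(t)=1$. Then \eqref{K1} and \eqref{K3} give $\Delta(V_\alpha)=0$.

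Now let $0\ne\alpha\in\F\gamma$, $y\in V_\alpha$, and $z\in\LL_\beta$ with $\beta\notin\F\gamma$. We have just seen that $\Delta$ kills $z$ and $[z,y]\in\LL_\beta+\LL_{\beta+\alpha}$. So \eqref{K4} gives $[z,\Delta y]=0$, and $\Delta y=0$ by (ii). By (i), $\Delta=0$.

\emph{Case 2: $\gamma=0$.} Let $\alpha\neq0$ and $x\in\LL_\alpha$. By \eqref{K4}, $\omega(x,V_\beta)=0$ for $\beta\notin\F\alpha$. Put
$$
U=\sum_{0\ne\beta\in\F\alpha}V_\beta,\qquad U'=\sum_{\beta\notin\F\alpha}\LL_\beta .
$$
Then $\omega(U',U)=0$ by \eqref{K4}. For $y\in U$ and $z\in U'$ we have $[x,y]\in U$ and $[y,z],[z,x]\in U'$. Hence \eqref{cocycle} reduces to $[z,\omega(x,y)]=0$, and $\omega(x,y)=0$ by (ii).

So $\omega(x,\cdot)=0$ by (i). The elements with this property form a subalgebra, and it contains every $\LL_\alpha$ with $\alpha\ne0$. By (i) it equals $\LL$, that is, $\Delta$ is a derivation.
\end{proof}

The third step concerns the algebras of rank one.

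\begin{lemma}\label{sltwo}
If $p\ne2$ and $\LL=\mathfrak{sl}_2$, then $\MM=\ad\LL$.
\end{lemma}

\begin{proof}
The Killing form $\kappa$ is nondegenerate. Every $t$ with $\kappa(t,t)\neq0$ is regular semisimple, and is a multiple of a toral element if $p>0$. So for $\Delta\in\MM$ we have $\kappa(\Delta t,t)=0$ on a dense set, hence everywhere. Thus $\MM\subseteq\mathfrak{so}(\LL,\kappa)$, and this three-dimensional space equals $\ad\LL$.
\end{proof}

In the next lemma $p>0$, $T=\F t$ with $t$ toral, and weights are identified with eigenvalues of $\ad t$.

\begin{lemma}\label{ident}
Let $\Delta\in\MM_\gamma$ and $\Delta t=0$.
\begin{enumerate}
\item[(a)] If $\gamma\ne0$, then $\Delta(\LL_{-\gamma})=0$.
\item[(b)] If $y\in\LL_\alpha$, $z\in\LL_\beta$, $\beta\ne0$ and $\alpha+\beta+\gamma=0$, then
$$\beta\,\Delta[y,z]=\beta[y,\Delta z]-\alpha[\Delta y,z].$$
\end{enumerate}
\end{lemma}

\begin{proof}
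For $y\in\LL_\alpha$ we have $(y\cdot\Delta)t=\alpha\Delta y$, and this element lies in $[\LL,t]$. If $\alpha=-\gamma$, it also lies in $\LL_0$, so it is zero. This proves (a).

In (b), the map $\Delta'=y\cdot\Delta-\frac{\alpha}{\beta}\ad(\Delta y)$ belongs to $\MM_{-\beta}$ and kills $t$. By (a), $\Delta'z=0$, which is the required identity.
\end{proof}

Let $p>3$, and write $x^{(i)}=x^i/i!$ for $0\le i<p$.

The algebra $W(1;1)$ is $\F[x]/(x^p)$ with the bracket $[f,g]=fg'-f'g$. We call the elements $x^{(i)}$ monomials. It is graded by $\deg x^{(i)}=i-1$, and we put $t=x$.

The algebra $H(2;\underline1)^{(2)}$ is the subspace of $\F[x,y]/(x^p,y^p)$, taken modulo constants, with the basis of monomials
$$
e_{ab}=x^{(a)}y^{(b)},\qquad 0\le a,b\le p-1,\quad (a,b)\ne(0,0),\ (p-1,p-1).
$$
Its bracket is $[f,g]=\partial_yf\,\partial_xg-\partial_xf\,\partial_yg$. It is bigraded by assigning $(a-1,b-1)$ to $e_{ab}$, and graded by $\deg e_{ab}=a+b-2$. We put $t=e_{11}$.

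In both algebras $t$ is toral. The weight of $x^{(i)}$ is $i-1$, and the weight of $e_{ab}$ is $a-b$. Let $\LL_{[d]}$ be the component of degree $d$. The operators from $\ad\LL_{[-1]}$ are the linear combinations of the partial derivatives, and $\LL_{[-1]}$ is its own centralizer. Every linear map of $\LL_{[-1]}$ is the restriction of a derivation of degree $0$, since $\ad\LL_{[0]}$ and the degree derivation together span all such maps.

We call a linear map \emph{homogeneous} if it is homogeneous for the grading of $W(1;1)$, respectively for the bigrading of $H(2;\underline1)^{(2)}$. These gradings come from actions of $\F^*$ and $(\F^*)^2$ by automorphisms, so $\MM$ is spanned by homogeneous maps.

\begin{lemma}\label{reduce}
Let $\LL$ be one of these two algebras, and suppose that $\MM\not\subseteq\Der\LL$. Then there is a homogeneous $\Delta\in\MM$ of degree $d\le0$ such that
\begin{enumerate}
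\item[(a)] $\Delta$ commutes with the partial derivatives;
\item[(b)] $\Delta t=0$ if $d<0$;
\item[(c)] $\Delta$ maps some monomial to a monomial of degree $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal D_d=0$ for $d\le-2$ and $\mathcal D_{-1}=\ad\LL_{[-1]}$. For $d\ge0$ let $\mathcal D_d$ be the space of derivations of degree $d$. Take the least $d$ for which there is $\Delta\in\MM\setminus\mathcal D_d$ of degree $d$. Then $u\cdot\Delta\in\mathcal D_{d-1}$ for all $u\in\LL_{[-1]}$.

Suppose that $d\ge1$, and write $\omega=\omega_\Delta\neq0$. By \eqref{equiv},
\begin{equation}\label{inv}
[u,\omega(f,g)]=\omega([u,f],g)+\omega(f,[u,g])\qquad(u\in\LL_{[-1]}).
\end{equation}
Choose monomials $f,g$ with $\omega(f,g)\ne0$ and with $\deg f+\deg g$ minimal. By \eqref{inv}, $\omega(f,g)\in\LL_{[-1]}$. So $\deg f+\deg g+d=-1$, which forces $f,g\in\LL_{[-1]}$. By \eqref{contr}, $D=\omega(f,\cdot)$ is a derivation, and by \eqref{inv} it commutes with $\ad g$. Hence $\omega(f,g)=Dg$ is central, and so it is zero. This contradiction shows that $d\le0$.

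If $d<0$, then (a) holds because $\mathcal D_{d-1}=0$. For $d\le-2$, property (b) holds by degree. For $d=-1$ we have $\Delta t\in\LL_{[-1]}=[\LL_{[-1]},t]$, and we obtain (b) by subtracting an element of $\mathcal D_{-1}$.

If $d=0$, then $u\cdot\Delta=\ad\varphi(u)$ for a linear map $\varphi$ of $\LL_{[-1]}$. Subtracting a derivation from $\mathcal D_0$ that restricts to $-\varphi$, we obtain (a).

In all cases $\Delta$ remains nonzero, and we replace it by a nonzero homogeneous component. If $f$ is a monomial of least degree with $\Delta f\ne0$, then $\Delta f\in\LL_{[-1]}$ by (a). Rescaling $\Delta$ gives (c).
\end{proof}

\subsection{Local derivations on the Witt algebra}

For local derivations the next statement is Yao's theorem \cite{Yao}. We include a proof because it is short.

\begin{lemma}\label{witt}
If $p>3$ and $\LL=W(1;1)$, then $\MM\subseteq\Der\LL$.
\end{lemma}

\begin{proof}
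Otherwise take $\Delta$ as in Lemma \ref{reduce}, with $\Delta x^{(k)}=1$. Its degree is $-k$, and its weight is $\gamma=-k$.

If $k\le p-2$, then $\Delta x^{(k+1)}=x$, because $\Delta$ commutes with differentiation. For $k=0$ this says that $\Delta t=t\notin[\LL,t]$. For $k>0$ it contradicts Lemma \ref{ident}(a).

If $k=p-1$, apply Lemma \ref{ident}(b) to $x^{(p-1)}$ and $x^{(2)}$, of weights $-2$ and $1$. Their bracket is zero, and $\Delta x^{(2)}=0$ since $p>3$. We get $0=2[1,x^{(2)}]=2x$, a contradiction.
\end{proof}

\subsection{Local derivations on the Hamiltonian algebra}

\begin{lemma}\label{ham}
If $p>3$ and $\LL=H(2;\underline1)^{(2)}$, then $\MM\subseteq\Der\LL$.
\end{lemma}

\begin{proof}
Otherwise take $\Delta$ as in Lemma \ref{reduce}. Conjugating by the automorphism $x\mapsto y$, $y\mapsto-x$ and rescaling if necessary, we may assume that $\Delta e_{ab}=e_{10}$. Then $\Delta$ has degree $d=1-a-b$ and weight $\gamma=1-a+b$.

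\emph{Case 1: $e_{a,b+1}$ belongs to the basis of $\LL$.} Since $\Delta$ is homogeneous and commutes with $\partial_y$, we have $\Delta e_{a,b+1}=t$. Applying $\partial_x$ shows that $a\ge1$. If $d=0$, then $(a,b)=(1,0)$ and $\Delta t=t$, which is impossible. So $d<0$ and $\Delta t=0$.

The element $e_{a,b+1}$ has weight $-\gamma$, so Lemma \ref{ident}(a) gives $\gamma=0$ in $\F_p$. As $1\le a,b+1\le p-1$, this means that $a=b+1$. Hence $d=-2b$, $b\geq1$ and $a\le p-2$. So $e_{a+1,b}$ belongs to the basis, and commutation with $\partial_x$ gives $\Delta e_{a+1,b}=e_{20}$. Also $\Delta e_{02}=0$, since $d\le-2$.

Apply Lemma \ref{ident}(b) to $e_{a+1,b}$ and $e_{02}$, of weights $2$ and $-2$:
$$
\Delta[e_{a+1,b},e_{02}]=[e_{20},e_{02}]=-t .
$$
But $[e_{a+1,b},e_{02}]=-(b+1)e_{a,b+1}$, so the left side is $-(b+1)t$. Thus $b=0$ in $\F_p$, a contradiction.

\emph{Case 2: $e_{a,b+1}$ does not belong to the basis.} Then either $b=p-1$ and $a\le p-2$, or $(a,b)=(p-1,p-2)$. In both cases $\alpha=a-b\ne0$ in $\F_p$. Also $d\le 2-p\le-3$, so $\Delta t=\Delta e_{12}=0$. The bracket $[e_{ab},e_{12}]$ vanishes, because $\LL$ has no monomial of its bidegree. Lemma \ref{ident}(b), applied to $e_{ab}$ and $e_{12}$, gives
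$$
0=-\alpha[e_{10},e_{12}]=\alpha t,
$$
a contradiction.
\end{proof}

We can now assemble the three steps.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Delta$ be a local derivation of $\LL$.

\emph{Positive characteristic.} Let $I$ be a minimal ideal of $\LL$, and let $C_I$ be its centralizer. Since $\LL$ is semisimple, $I=[I,I]$ and $I\cap C_I=0$. Every derivation preserves $I$, and hence $C_I$. So $\Delta$ induces a local derivation of $\LL/C_I$. The intersection of all the $C_I$ contains no minimal ideal, so it is zero. Therefore $\Delta$ is a derivation provided that all the induced maps are.

The algebra $\LL/C_I$ is perfect and restricted, and the image of $I$ is a minimal ideal with zero centralizer. If $\LL/C_I\cong\mathfrak{psl}_3$, then $\LL=I\oplus C_I$ with $I\cong\mathfrak{psl}_3$. So it suffices to prove that $\MM\subseteq\Der\LL$ when $C_I=0$ and $\LL$ is not $\mathfrak{psl}_3$ in characteristic $3$. Note that every nonzero ideal of $\LL$ then contains $I$.

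Let $T$ be a torus of maximal dimension and $J=\sum_{\alpha\ne0}V_\alpha$. The algebra $\LL/J$ is a quotient of the nilpotent algebra $\LL_0$, and it is perfect. Hence $J=\LL$, which is condition (i) of Lemma \ref{ranktwo}. In particular $T\neq0$.

Suppose that $\dim T\ge2$, and let $0\ne\gamma\in T^*$. The subalgebra generated by the $\LL_\beta$ with $\beta\notin\F\gamma$ is normalized by all weight spaces, so it is an ideal. It is nonzero, because the weights span $T^*$. So it contains $I$, and its centralizer is zero. Thus (ii) holds, and Lemma \ref{ranktwo} applies.

Suppose that $\dim T=1$. Let $I_p$ be the smallest subalgebra containing $I$ and closed under $x\mapsto x^{[p]}$. Then $[I_p,\LL]\subseteq I$. As $I_p$ is not nilpotent, it contains a toral element $t\neq0$, and we may take $T=\F t$. Then $\LL_\alpha=[t,\LL_\alpha]\subseteq I$ for $\alpha\ne0$, so $\LL=J=I$. Thus $\LL$ is simple of toral rank one, and Theorem \ref{rankone} together with Lemmas \ref{sltwo}, \ref{witt} and \ref{ham} applies.

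\emph{Characteristic zero.} Extend $\Delta$ linearly to $\overline\LL=\LL\otimes\overline\F$, and put $r=\dim\LL-\operatorname{rank}\overline\LL$. The condition
$$
\dim\bigl([\overline\LL,x]+\overline\F\Delta x\bigr)\le r
$$
is Zariski closed. It holds on the dense subset $\LL$, since $\Delta x\in[\LL,x]$ there. So it holds on $\overline\LL$. For regular semisimple $x$ we have $\dim[\overline\LL,x]=r$, and therefore $\Delta$ lies in the space $\MM$ of $\overline\LL$.

By Lemma \ref{inner}, $\Delta t\in[\overline\LL,t]$ for all semisimple $t$. A simple ideal $I$ of $\overline\LL$ is spanned by semisimple elements. Hence $\Delta$ preserves $I$, and $\Delta|_I$ lies in the space $\MM$ of $I$. If $I$ has rank one, we apply Lemma \ref{sltwo}. Otherwise (i) and (ii) hold for $I$ by the argument above, and we apply Lemma \ref{ranktwo}.

\emph{The exception.} Let $p=3$. Then $\mathfrak{psl}_3$ is the commutator algebra of the trace zero elements of the Cayley algebra, and its local derivations form the Lie algebra $\mathfrak{so}_7$ \cite[Section 5]{AEK}. They are not all derivations, since otherwise the inner derivations would form a seven-dimensional ideal of the simple algebra $\mathfrak{so}_7$. If $\mathfrak{psl}_3$ is a direct summand of $\LL$, we extend such a map by zero.
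\end{proof}

\section{Local derivations on non-restricted and non-perfect algebras}

We now show that both additional hypotheses of Theorem \ref{main} are needed in every prime characteristic.

\begin{theorem}\label{counter}
Let $\F$ be algebraically closed of characteristic $p>0$. Each of the following classes contains a finite-dimensional Lie algebra over $\F$ with a local derivation that is not a derivation:
\begin{enumerate}
\item[(a)] simple Lie algebras that are not restricted;
\item[(b)] restricted semisimple Lie algebras that are not perfect.
\end{enumerate}
\end{theorem}

Part (a) follows from Lemmas \ref{zass} and \ref{two}, and part (b) from Lemmas \ref{semis} and \ref{nonperf}.

Let $p\ge3$, $n\ge2$ and $\tau=p^n-1$. The divided power algebra $\OO(1;n)$ has a basis $x^{(0)}=1,\ x^{(1)}=x,\ \dots,\ x^{(\tau)}$ with
$$
x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)},
$$
the product being zero for $i+j>\tau$. It is a local algebra with the derivation $\partial x^{(i)}=x^{(i-1)}$, $\partial1=0$. The \emph{Zassenhaus algebra} $W(1;n)$ is this space with the bracket $[f,g]=f\,\partial g-g\,\partial f$. It is simple and not restricted \cite[Section 3.2]{PS}. For $g\in\OO(1;n)$ put
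$$
\Delta_g f=g\,\partial^pf-f\,\partial^pg .
$$

\begin{lemma}\label{zass}
For $w=x^{(\tau)}$, the map $\Delta_w$ is a local derivation of $W(1;n)$ and is not a derivation.
\end{lemma}

\begin{proof}
Let $f=\sum f_ix^{(i)}$. By Lucas' theorem, $x^{(i)}x^{(\tau-p)}=0$ for $i\ne0,p$, and $x^{(p)}x^{(\tau-p)}=-w$. Hence
\begin{equation}\label{dw}
\Delta_wf=-f_0\,x^{(\tau-p)}+2f_p\,w .
\end{equation}

\emph{Case 1: $f_0\ne0$.} Then $f$ is invertible. Put $h=f\,\partial^{p-1}(w/f)$. Since $\partial^p$ is a derivation of $\OO(1;n)$,
$$
[h,f]=-f^2\,\partial(h/f)=-f^2\,\partial^p(w/f)=\Delta_wf .
$$

\emph{Case 2: $f_0=0$ and $f\ne0$.} Let $r\ge1$ be the least index with $f_r\ne0$. Since $\binom{\tau}{j}=(-1)^j$ in $\F$,
$$
[x^{(\tau-r+1)},f]=f_r\left(\binom{\tau}{r-1}-\binom{\tau}{r}\right)w=2(-1)^{r-1}f_r\,w .
$$
By \eqref{dw}, $\Delta_wf$ is a multiple of this element.

So $\Delta_w$ agrees at every point with an inner derivation. On the other hand, $[1,x]=1$ and $\Delta_wx=0$, while
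$$
\Delta_w1=-x^{(\tau-p)},\qquad [\Delta_w1,x]=-2x^{(\tau-p)} .
$$
Thus the Leibniz rule fails.
\end{proof}

\begin{remark}
The local derivations of $W(1;n)$ do not form a Lie algebra, in contrast with the theorem of Hao and Chen over $\mathbb C$ \cite{HC}. Indeed, $[\ad1,\Delta_g]=\Delta_{\partial g}$, so iterated commutators lead from $\Delta_w$ to $\Delta_{x^{(p)}}$. This map sends the toral element $x$ to $-x$. But every derivation sends $x$ into $[W(1;n),x]$, by the computation in Lemma \ref{module}, and this subspace does not contain $x$.
\end{remark}

\begin{lemma}\label{two}
Let $p=2$, and let $\LL$ be the simple Lie algebra with basis $e_1,e_2,e_3$ and $[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$, $[e_3,e_1]=e_2$. Then $\LL$ is not restricted, and the map $\Delta(\sum x_ie_i)=(x_1+x_2)e_1$ is a local derivation that is not a derivation.
\end{lemma}

\begin{proof}
The inner derivations are the alternating matrices, and $(\ad e_1)^2$ is a nonzero diagonal matrix. So $\LL$ is not restricted. For $x\neq0$, the space $[\LL,x]$ is the plane $\{y:\sum x_iy_i=0\}$.

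Every diagonal matrix $D=\operatorname{diag}(d_1,d_2,d_3)$ of trace zero is a derivation. If the $x_i$ are not all equal, we can choose such a $D$ with $\sum d_ix_i^2\ne0$. Then $[\LL,x]+\F Dx=\LL$, so some derivation takes the value $\Delta x$ at $x$. If the $x_i$ are all equal, then $\Delta x=0$. Hence $\Delta$ is a local derivation.

Finally, $\Delta[e_1,e_2]=0$, whereas $[\Delta e_1,e_2]+[e_1,\Delta e_2]=e_3$.
\end{proof}

We turn to part (b), for an arbitrary prime $p$. Let $\Gamma=\F_p^2$, and let $A$ be the group algebra of $\Gamma$ over $\F$, with basis $e_\alpha$. The bracket
$$
[e_\alpha,e_\beta]=\det(\alpha,\beta)\,e_{\alpha+\beta}
$$
makes $S=\operatorname{span}\{e_\alpha:\alpha\ne0\}$ a Lie algebra, one of the algebras of Block \cite{Block}. Each additive map $\mu\colon\Gamma\to\F$ defines a derivation $D_\mu e_\alpha=\mu(\alpha)e_\alpha$, and $(\ad e_\alpha)^p=D_{\det(\alpha,\cdot)}$. Consequently every ideal of $S$ is spanned by basis vectors, and it follows from the multiplication rule that $S$ is simple.

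Let $\OO=\F[x_1,x_2]/(x_1^p,x_2^p)$. For $f\in\OO$ denote by $\int f$ the coefficient of $x_1^{p-1}x_2^{p-1}$. Fix a nonzero additive map $\eta\colon\Gamma\to\F_p$, and put $I=S\otimes\OO$. Let $\LL\subseteq\Der I$ consist of all the maps
\begin{equation}\label{X}
X=\ad a+D_\mu\otimes1+D_\eta\otimes f+c_1\partial_1+c_2\partial_2,
\end{equation}
where $a\in I$, $\mu$ is additive, $f\in\OO$ and $c_1,c_2\in\F$. Here $X$ determines $f$ up to a constant, so $\lambda(X)=\int f$ is a well-defined nonzero linear functional on $\LL$.

\begin{lemma}\label{semis}
$\LL$ is a restricted semisimple Lie algebra, it is not perfect, and $\ad I$ has zero centralizer in $\LL$.
\end{lemma}

\begin{proof}
The subspace $\ad I$ is an ideal of $\Der I$. The only other nonzero brackets between the terms of \eqref{X} come from $[\partial_i,D_\eta\otimes f]=D_\eta\otimes\partial_if$. So $\LL$ is a subalgebra and $\lambda([\LL,\LL])=0$.

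Since $g^p\in\F$ for $g\in\OO$, the $p$-th powers of $\ad(e_\alpha\otimes g)$, $D_\mu\otimes1$ and $D_\eta\otimes f$ all have the form $D_\nu\otimes1$. Also $\partial_i^p=0$. By \eqref{jac}, $\LL$ is closed under $p$-th powers.

As $I$ has zero center and $[X,\ad u]=\ad(Xu)$, the centralizer of $\ad I$ is zero. Hence every nonzero ideal of $\LL$ meets $\ad I$. Applying $\partial_1$ and $\partial_2$, we see that it meets $\ad(S\otimes1)$. It therefore contains $\ad(S\otimes1)$ and is not solvable.
\end{proof}

\begin{lemma}\label{nonperf}
Let $b=\sum_{\alpha}\eta(\alpha)\,e_{-\alpha}\otimes x_1^{p-1}x_2^{p-1}\in I$. Then $\Delta X=\lambda(X)\ad b$ is a local derivation of $\LL$ and is not a derivation.
\end{lemma}

\begin{proof}
A derivation that vanishes on the ideal $\ad I$ takes its values in the centralizer of $\ad I$, so it is zero. Since $\Delta$ is nonzero and vanishes on $\ad I$, it is not a derivation.

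It remains to show that $b\in X(I)$ whenever $\lambda(X)\ne0$, for then $\Delta X\in[\ad I,X]$. Formula \eqref{X} also defines $X$ as a derivation of the commutative algebra $B=A\otimes\OO$. Let $\varphi(\sum e_\alpha\otimes g_\alpha)=\int g_0$. Each term of \eqref{X} maps $B$ into $\ker\varphi$. So $X$ is skew for the form $(u,v)=\varphi(uv)$, which is nondegenerate on $I$. It is therefore enough to prove that $(u,b)=0$ for every $u\in I$ with $Xu=0$.

Put $\psi(u)=\varphi(u^{p-1}Xu)$ for $u\in B$. We use the identity that underlies the Cartier operator. With the integer polynomial $R(U,V)=((U+V)^p-U^p-V^p)/p$,
$$
(u+v)^{p-1}X(u+v)-u^{p-1}Xu-v^{p-1}Xv=X\bigl(R(u,v)\bigr).
$$
Hence $\psi$ is additive. Clearly $\psi(cu)=c^p\psi(u)$ for $c\in\F$.

We compute $\psi$ on a monomial $m=e_\alpha\otimes x_1^{k_1}x_2^{k_2}$, treating the terms of \eqref{X} separately. Note that $m^p=1$ if $k_1=k_2=0$, and $m^p=0$ otherwise.
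\begin{itemize}
\item The term $\ad(e_\beta\otimes g)$ contributes $\det(\beta,\alpha)\,\varphi\bigl((e_\beta\otimes g)m^p\bigr)=0$, since $\beta\ne0$.
\item The term $D_\mu\otimes1$ contributes $\mu(\alpha)\varphi(m^p)=0$.
\item The element $m^{p-1}\partial_im$ is a scalar multiple of $1\otimes x_i^{p-1}$, so $\partial_i$ contributes $0$.
\item The term $D_\eta\otimes f$ contributes $\eta(\alpha)\lambda(X)$ if $k_1=k_2=0$, and $0$ otherwise.
\end{itemize}
Since $\eta(\alpha)^p=\eta(\alpha)$, for $u=\sum e_\alpha\otimes u_\alpha\in I$ we obtain
$$
\psi(u)=\lambda(X)\sum_\alpha\eta(\alpha)\,u_\alpha(0)^p=\lambda(X)\,(u,b)^p .
$$
If $Xu=0$, then $\psi(u)=0$, and so $(u,b)=0$.
\end{proof}

\end{document}
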